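\documentclass{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frB}{\mathfrak{B}}
\newcommand{\frC}{\mathfrak{C}}
\newcommand{\AI}{\mathfrak{A}^{\mathrm{(I)}}}
\newcommand{\AII}{\mathfrak{A}^{\mathrm{(II)}}}
\newcommand{\fsl}{\mathfrak{fsl}}
\newcommand{\fso}{\mathfrak{fso}}
\newcommand{\fsp}{\mathfrak{fsp}}
\newcommand{\tV}{{\widetilde{V}}}
\newcommand{\tW}{{\widetilde{W}}}
\newcommand{\tB}{{\widetilde{B}}}
\newcommand{\ov}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
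\DeclareMathOperator{\rad}{rad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Gradings on finitary Lie algebras]{Gradings on finitary simple Lie algebras via the adjoint representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Keywords:} graded algebra, finitary Lie algebra, involution, operator of finite rank}
\thanks{{\em 2020 Mathematics Subject Classification:} Primary 17B70; Secondary 16W10, 16W50, 17B65.}

\begin{abstract}
We give an elementary proof of the classification, due to Bahturin, Bre\v{s}ar and Kochetov, of abelian group gradings on the infinite-dimensional special linear, orthogonal and symplectic finitary Lie algebras over an algebraically closed field of characteristic not $2$. Functional identities are replaced by the observation that the relevant associative algebra is the algebra generated by the inner derivations, taken modulo operators of finite rank.
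\end{abstract}

\maketitle

%-------------------------------------------------------------------------------

\section{Introduction}

In \cite{BBK}, Bahturin, Bre\v{s}ar and Kochetov determined the isomorphism classes of gradings by an abelian group $G$ on the infinite-dimensional Lie algebras $\fsl(U,\Pi)$, $\fso(U,\Phi)$ and $\fsp(U,\Phi)$ over an algebraically closed field of characteristic not $2$. If the characteristic is not $3$ either, there are no other infinite-dimensional finitary simple Lie algebras \cite{Bar,BS}. Their work completed a program begun in \cite{BZ}, and its finite-dimensional counterpart is \cite{BK}.

The hard step is to pass from a grading on such a Lie algebra $\cL$ to a grading on an associative algebra. Automorphisms do not suffice for this, because in positive characteristic the characters of $G$ need not separate its elements. In \cite{BBK}, following \cite{BB}, the grading is encoded in a Lie endomorphism of $\cL\ot\FF G$. One then proves that certain tensor products are $d$-free and applies the general theorems on Lie maps from the theory of functional identities \cite{BCM}. The survey \cite{Br} discusses this method, and we know of no other proof of the classification.

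Our purpose is to prove the same classification, including the isomorphism criteria, by linear algebra. Write $\cL=[\cK,\cK]$, where $\cK$ consists of the skew elements of an algebra with involution $(\cA,*)$. Here $\cA$ is a simple algebra $\cR$ of finite rank operators or, in the special linear case, $\cR\oplus\cR^{\op}$. For $x,y,z\in\cL$ we have
\[
[x,[y,z]]=(xy)z+z(xy)^*-(xzy+yzx),
\]
and the last term has finite rank as a function of $z$. Thus, modulo operators of finite rank, inner derivations multiply exactly as the corresponding elements of $\cA$ do. This constructs $\cA$ from the Lie bracket alone, so all gradings and isomorphisms of $\cL$ extend to $\cA$. The argument is the same for the three series, for all $G$ and in every characteristic other than $2$.

We have not met this description of $\cA$ in the literature, but there are related results. In characteristic $0$, canonical associative envelopes of simple diagonal locally finite Lie algebras were constructed by Bahturin, Baranov and Zalesski \cite{BBZ}. Bre\v{s}ar and Fern\'andez L\'opez \cite{BF} characterized a class of finitary Lie algebras through derivations having a nonzero power of finite rank. Discarding finite rank operators is, of course, the algebraic form of passing to the Calkin algebra.

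It remains to classify the gradings on $(\cA,*)$, and here the ideas are known. The description of a simple ring by a dual pair goes back to \cite[Chapter IV]{J}, and its graded version is in \cite{BBK}. Sesquilinear forms over graded division algebras were used in \cite{E,BBK,EK}. From the finite-dimensional papers \cite{BKR,EKR} we borrow the treatment of Type II gradings by the exchange involution on $\cR\oplus\cR^{\op}$, which makes it unnecessary to classify noninvolutive antiautomorphisms. We prove what we need directly, reading all the parameters off one idempotent. No result of \cite{BBK} is used, and we do not attempt to recover its auxiliary theorems on general graded primitive rings and Lie homomorphisms.

Section \ref{sGen} fixes the notation and states the two standard facts that we quote: the construction of Pauli gradings and Litoff's theorem. Section \ref{sAssoc} deals with associative algebras. Section \ref{sTransfer}, which is independent of it, contains the passage from $\cL$ to $\cA$. In Section \ref{sLie} we obtain the classification, Theorems \ref{tSL} and \ref{tSOSP}, with the same model algebras and parameters as in \cite{BBK}.

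%-------------------------------------------------------------------------------

\section{Generalities on gradings and operators of finite rank}\label{sGen}

Throughout, $\FF$ is an algebraically closed field of characteristic not $2$, and $G$ is an abelian group with identity element $e$. Gradings are by $G$ unless we say otherwise. Isomorphisms and involutions of graded algebras are required to preserve degrees. The {\em shift} $V^{[g]}$ of a graded space $V$ is obtained by multiplying all degrees by $g$. A {\em dual pair} consists of two vector spaces with a nondegenerate pairing into $\FF$. Multiplying the pairing by a nonzero scalar does not change the isomorphism class of a dual pair. Since $\FF$ has square roots, the same holds for an inner product space.

\subsection{Graded division algebras}\label{ssDiv}

Let $\cD$ be a finite-dimensional graded division algebra, that is, a unital graded algebra whose nonzero homogeneous elements are all invertible. Then $\cD_e=\FF$, the support $T$ is a finite subgroup of $G$, and each component $\cD_t$, $t\in T$, is spanned by one element $X_t$. We take $X_e=1$. We have
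\[
X_sX_t=\beta(s,t)X_tX_s
\]
for an alternating bicharacter $\beta$ of $T$, and the center of $\cD$ is spanned by the $X_t$ with $t\in\rad\beta$. The pair $(T,\beta)$ determines $\cD$ up to isomorphism. Indeed, write $T$ as a direct product of cyclic groups $\langle t_i\rangle$ of orders $n_i$, and scale $X_{t_i}$ so that $X_{t_i}^{n_i}=1$. These relations and the commutation relations present $\cD$.

If $T$ is any finite subgroup with a nondegenerate alternating bicharacter $\beta$, then such an algebra $\cD(T,\beta)$ exists: it is $M_\ell(\FF)$, $\ell^2=|T|$, and the $X_t$ are Kronecker products of generalized Pauli matrices (see \cite{BK} or \cite[Chapter 2]{EK}). If $T$ is an elementary $2$-group, the factors are the usual $2\times2$ Pauli matrices, so the transpose of $X_t$ is $\beta(t)X_t$ for a sign $\beta(t)$. We fix these realizations. For each $h\in G$ of order $2$ we also fix a character $\chi\colon G\to\FF^\times$ with $\chi(h)=-1$, which exists because $\FF^\times$ is divisible.

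The following graded division algebras with involution $X_t^\dagger=q(t)X_t$ will be called {\em standard}. In both cases $T$ is a finite elementary $2$-subgroup of $G$.
\begin{itemize}
\item {\em First kind.} This is $\cD(T,\beta)$ with transposition, so $q(t)=\beta(t)$.
\item {\em Second kind.} Let $e\ne h\in T$, let bars denote reduction modulo $\langle h\rangle$, and let $\beta$ be a nondegenerate alternating bicharacter of $\ov T$. The algebra $\cD(T,h,\beta)$ is spanned by the elements $X_t=X_{\bar t}\ot t$ of $\cD(\ov T,\beta)\ot\FF T$, with $\deg X_t=t$ and $q(t)=\chi(t)\beta(\bar t)$.
\end{itemize}
The bicharacter of $\cD(T,h,\beta)$ is the pullback of $\beta$ to $T$. The element $X_h$ is central, $X_h^2=1$, $X_h^\dagger=-X_h$, and the quotient by $1-X_h$ is $\cD(\ov T,\beta)$.

\subsection{The algebras $\cA$, $\cK$ and $\cL$}\label{ssAKL}

We treat the three series together, using a space $E=U+\Pi$ with a nondegenerate bilinear form such that $\Phi(v,u)=\delta\Phi(u,v)$.
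\begin{itemize}
\item In the {\em orthogonal} ($\delta=1$) and {\em symplectic} ($\delta=-1$) cases, $E=U=\Pi$ is any infinite-dimensional space with such a form.
\item In the {\em special linear} case, $(U,\Pi)$ is any infinite-dimensional dual pair, $E=U\oplus\Pi$, $\delta=1$, and $\Phi$ extends the pairing with $\Phi(U,U)=\Phi(\Pi,\Pi)=0$.
\end{itemize}
We identify $u\ot v\in E\ot E$ with the operator $z\mapsto\Phi(v,z)u$, whose adjoint is $(u\ot v)^*=\delta\,v\ot u$. Put
\[
\cR=U\ot\Pi,\qquad\cA=\cR+\cR^*,\qquad\cK=\{a\in\cA\mid a^*=-a\}.
\]
In the first two cases $\cA=\cR$, and $\cL:=\cK$ is $\fso(U,\Phi)$ or $\fsp(U,\Phi)$. In the special linear case $\cA$ is the direct sum of the ideals $\cR$ and $\cR^*\cong\cR^{\op}$, and $r\mapsto r-r^*$ is an isomorphism of Lie algebras $\cR\to\cK$. It identifies $\fsl(U,\Pi)=[\cR,\cR]$, the operators of trace zero, with $\cL:=[\cK,\cK]$. Thus $\dim\cK/\cL\le1$ in all cases.

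By Litoff's theorem \cite[IV.15]{J}, every finite subset of $\cR$ lies in a subalgebra isomorphic to some $M_n(\FF)$. Hence $\cR$ is simple, the ideals of $\cA$ are $0$, $\cR$, $\cR^*$ and $\cA$, and both $\cR$ and $\cA$ are {\em regular}: for every $a$ there is $b$ with $aba=a$. If the algebra is graded and $a$ has degree $g$, we may replace $b$ by its component of degree $g^{-1}$. Note also that $\ve\cR\ve\cong\End(\ve U)$ is a full matrix algebra for every nonzero idempotent $\ve\in\cR$, and that
\begin{equation}\label{eFin}
a\cA b\subset aE\ot b^*E\quad\text{is finite-dimensional for all }a,b\in\cA.
\end{equation}

%-------------------------------------------------------------------------------

\section{Graded associative algebras of finite rank operators}\label{sAssoc}

\subsection{Graded pairs}

Let $\cD$ be a finite-dimensional graded division algebra with support $T$. A {\em graded pair} over $\cD$ consists of a graded right module $V$, a graded left module $W$, and a nondegenerate $\cD$-bilinear form $W\times V\to\cD$ with $(W_a,V_b)\subset\cD_{ab}$. It defines the graded algebra
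\[
\frF(V,W)=V\ot_\cD W,\qquad(v\ot w)(v'\ot w')=v(w,v')\ot w',
\]
which acts on $V$ from the left and on $W$ from the right. The pair $(V^{[g]},W^{[g^{-1}]})$ defines the same graded algebra.

Choose a representative $\gamma(C)$ of each coset $C\in G/T$, and put $\tV_C=V_{\gamma(C)}$ and $\tW_{C^{-1}}=W_{\gamma(C)^{-1}}$. Let $\tV$ and $\tW$ be the direct sums of these spaces. Since the $X_t$ are invertible, we have $V=\tV\ot\cD$ and $W=\cD\ot\tW$. Each $(\tV_C,\tW_{C^{-1}})$ is a dual pair, and the other pairings between the summands are zero. Replacing $\gamma(C)$ by $\gamma(C)t$ gives an isomorphic dual pair, via $(v,w)\mapsto(vX_t,X_t^{-1}w)$. Conversely, any family of dual pairs indexed by $G/T$ yields a graded pair by these formulas. So, up to isomorphism, graded pairs are the same as such families. Expanding the first tensor factor in a basis of $\tV$, we also see that $\frF(V,W)$ acts faithfully on $V$.

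\begin{df}\label{dPair}
If $\cD=\cD(T,\beta)$ and $\dim\tV$ is infinite, we denote $\frF(V,W)$ by $\frF(G,T,\beta,\tV,\tW)$. The notation $(\tV,\tW)\sim(\tV',\tW')$ means that, for some $g\in G$, the dual pairs $(\tV_C,\tW_{C^{-1}})$ and $(\tV'_{gC},\tW'_{(gC)^{-1}})$ are isomorphic for all $C\in G/T$.
\end{df}

\subsection{Structure and isomorphisms}

A nonzero idempotent $\ve$ of degree $e$ in a graded algebra $\cS$ is called {\em minimal} if $\ve\cS\ve$ is a graded division algebra.

\begin{lemma}\label{lExist}
Let $\cS$ be $\cR$ or $\cA$, with a grading that makes it graded simple. Then $\cS$ has a minimal idempotent $\ve$. For any such $\ve$, multiplication makes $(\cS\ve,\ve\cS)$ a graded pair over $\ve\cS\ve$ and gives an isomorphism $\frF(\cS\ve,\ve\cS)\to\cS$.
\end{lemma}

\begin{proof}
If $aba=a\ne0$ with $a,b$ homogeneous, then $ab$ and $ba$ are nonzero idempotents of degree $e$. Among all nonzero idempotents of degree $e$, take $\ve$ of least rank. For a homogeneous $0\ne a\in\ve\cS\ve$ we can choose $b$ in $\ve\cS\ve$, and then $ab=ba=\ve$ by the choice of $\ve$. So $\ve$ is minimal.

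The algebra $\ve\cS\ve$ is finite-dimensional by \eqref{eFin}. If $0\ne v\in\cS\ve$ and $vbv=v$, then $(\ve b)v\ne0$. Together with the symmetric argument, this shows that the pairing is nondegenerate. The homomorphism $v\ot w\mapsto vw$ is surjective because $\cS\ve\cS$ is a nonzero graded ideal. It is injective because its kernel annihilates the faithful module $\cS\ve$.
\end{proof}

\begin{lemma}\label{lUnique}
Every minimal idempotent of $\cS=\frF(V,W)$ has the form $\ve=v\ot w$, where $v,w$ are homogeneous and $(w,v)=1$. If $g=\deg w$, then the maps
\begin{equation}\label{eIdent}
d\mapsto vd\ot w,\qquad x\mapsto x\ot w,\qquad y\mapsto v\ot y
\end{equation}
identify $(\cD,V^{[g]},W^{[g^{-1}]})$ with $(\ve\cS\ve,\cS\ve,\ve\cS)$, preserving degrees and all products.
\end{lemma}

\begin{proof}
Take a homogeneous $0\ne v\in\ve V$ and a homogeneous $w$ with $(w,v)=1$. We may replace $w$ by $w\ve$. Then $v\ot w$ is a nonzero homogeneous idempotent of $\ve\cS\ve$, so it equals $\ve$. The rest is immediate from the multiplication rule.
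\end{proof}

\begin{proposition}\label{pPlain}
Up to isomorphism, the algebras $\cR=U\ot\Pi$ equipped with a grading are precisely the algebras $\frF(G,T,\beta,\tV,\tW)$. Two of the latter are isomorphic if and only if $T=T'$, $\beta=\beta'$ and $(\tV,\tW)\sim(\tV',\tW')$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lExist} to $\cR$. Since $\ve\cR\ve$ is a matrix algebra, its bicharacter is nondegenerate, so $\cR$ has the stated form. Conversely, let $(V,W)$ be a graded pair over $\cD=M_\ell(\FF)$, and let $N$ and $N^\dagger$ be the spaces of columns and rows of length $\ell$. Then $U=V\ot_\cD N\cong\tV^\ell$ and $\Pi=N^\dagger\ot_\cD W\cong\tW^\ell$ form a dual pair under $(m^\dagger\ot w,v\ot n)=m^\dagger(w,v)n$. As $N\ot N^\dagger=\cD$, we have an algebra isomorphism
\begin{equation}\label{eMorita}
U\ot\Pi\to\frF(V,W),\qquad(v\ot n)\ot(m^\dagger\ot w)\mapsto v(nm^\dagger)\ot w.
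\end{equation}

The conditions for isomorphism are sufficient by the description of graded pairs. They are necessary because an isomorphism preserves minimal idempotents and, by Lemma \ref{lUnique}, any minimal idempotent recovers $(\cD,V,W)$ up to a shift.
\end{proof}

\subsection{Involutions and Hermitian forms}\label{ssInv}

Let $(\cD,\dagger)$ be standard and let $\delta=\pm1$, with $\delta=1$ if $\cD$ is of the second kind. A {\em $\delta$-Hermitian form of degree $g_0$} on a graded right $\cD$-module $V$ is a nondegenerate $\FF$-bilinear map $B\colon V\times V\to\cD$ such that
\[
B(ud,vd')=d^\dagger B(u,v)d',\qquad B(v,u)=\delta B(u,v)^\dagger,\qquad B(V_a,V_b)\subset\cD_{g_0ab}.
\]
Put $v^\flat=B(v,\cdot)$, with $\deg v^\flat=g_0\deg v$. Then $(V,V^\flat)$ is a graded pair. The rule $B(au,v)=B(u,a^*v)$ defines an involution of the graded algebra $\frF(V,V^\flat)$, namely $(u\ot v^\flat)^*=\delta\,v\ot u^\flat$. We denote this graded algebra with involution by $\frF(V,B)$. Shifting $V$ by $g$ leaves it unchanged and replaces $g_0$ by $g_0g^{-2}$.

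For $C\in G/T$ put $C^\vee=g_0^{-1}C^{-1}$. Choose the representatives $\gamma(C)$ so that
\[
\tau(C):=g_0\gamma(C)\gamma(C^\vee)\in T
\]
equals $e$ whenever $C\ne C^\vee$. Since $T$ is an elementary $2$-group, $\tau$ does not depend on this choice. On $\tV_C\times\tV_{C'}$ the form $B$ vanishes unless $C'=C^\vee$, and we can write
\begin{equation}\label{eB}
B(u,v)=\tB(u,v)X_{\tau(C)}\qquad(u\in\tV_C,\ v\in\tV_{C^\vee}).
\end{equation}
So giving $B$ amounts to giving a nondegenerate bilinear form $\tB\colon\tV\times\tV\to\FF$ that pairs $\tV_C$ only with $\tV_{C^\vee}$ and satisfies
\begin{equation}\label{eSym}
\tB(v,u)=\delta\,q(\tau(C))\,\tB(u,v)\qquad(u\in\tV_C,\ v\in\tV_{C^\vee}).
\end{equation}

\begin{df}\label{dForm}
A triple $(\tV,\tB,g_0)$ as above, with $\dim\tV$ infinite, is a {\em datum} for $(\cD,\delta)$, and $\frF(V,B)$ is its {\em model}. The notation $(\tV,\tB,g_0)\sim(\tV',\tB',g_0')$ means that, for some $g\in G$, we have $g_0'=g_0g^{-2}$ and
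\begin{itemize}
\item $\tV_C\cong\tV'_{gC}$ as inner product spaces whenever $C=C^\vee$;
\item $(\tV_C,\tV_{C^\vee})\cong(\tV'_{gC},\tV'_{gC^\vee})$ as dual pairs whenever $C\ne C^\vee$.
\end{itemize}
\end{df}

Rescaling $B$ or the $X_t$ multiplies each block of $\tB$ by a nonzero scalar. So does a change of $\gamma$, if we identify $V_a$ with $V_{at}$ by means of $X_t$. Hence the equivalence class of the datum is unaffected by these changes, by automorphisms of the graded algebra $\cD$ (which only rescale the $X_t$), and by shifts of $V$.

The next lemma shows how the form can be read off the algebra.

\begin{lemma}\label{lC}
Suppose that $(\cA,*)$ is graded and $\cA$ is graded simple. Let $\ve$ be a minimal idempotent, and put $\cD=\ve\cA\ve$ and $\cP=\ve^*\cA\ve$. Then $\cD$ is isomorphic to a standard algebra, which is of the second kind precisely in the special linear case. There is a homogeneous $0\ne c\in\cP$, unique up to a scalar, such that
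\begin{equation}\label{eC}
(cd)^*=\delta\,cd^\dagger\qquad\text{for all }d\in\cD.
\end{equation}
Moreover, $c'c=\ve$ and $cc'=\ve^*$ for some homogeneous $c'\in\ve\cA\ve^*$.
\end{lemma}

\begin{proof}
Since $\cA\ve\cA=\cA$, we have $\cP\ne0$. Take any homogeneous $0\ne c\in\cP$, and a homogeneous $c'\in\ve\cA\ve^*$ with $cc'c=c$. Then $c'c$ and $cc'$ are nonzero homogeneous idempotents of the graded division algebras $\cD$ and $\cD^*$, so they equal $\ve$ and $\ve^*$. Thus $d\mapsto cd$ is a bijection $\cD\to\cP$, and the nonzero components of $\cP$ are the lines $\FF cX_t$, where $t$ runs over the support $T$ of $\cD$.

The involution acts on each of these lines by a sign. Write $c^*=\delta_cc$ and $(cX_t)^*=\delta_cq_c(t)cX_t$. The antiautomorphism $d\mapsto c'd^*c$ of $\cD$ sends $X_t$ to $q_c(t)X_t$. Therefore, with $\beta$ the bicharacter of $\cD$,
\begin{equation}\label{eQuad}
q_c(st)=q_c(s)q_c(t)\beta(t,s).
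\end{equation}
It follows that $\beta$ takes the values $\pm1$, so $t^2\in\rad\beta$, and that $q_c(t^2)=1$ for all $t\in T$.

If $\cA=\cR$, then $\cD$ is a matrix algebra and $\rad\beta=\{e\}$. In the special linear case, $\ve$ has nonzero components in both $\cR$ and $\cR^*$, so $\cD$ is a sum of two matrix algebras. Its center is spanned by $\ve$ and $\zeta\ve$, where $\zeta$ acts as $1$ on $U$ and as $-1$ on $\Pi$. Hence $\rad\beta=\{e,h\}$ has order $2$, and $X_h^2\in\FF\ve$ forces $X_h\in\FF\zeta\ve$. Since $\zeta$ commutes with $\cA$ and $\zeta^*=-\zeta$, we get $q_c(h)=-1$. In both cases, therefore, $t^2=e$ for all $t\in T$, and $\cD$ is isomorphic to a standard algebra of the stated kind.

The standard function $q$ also satisfies \eqref{eQuad}, and it agrees with $q_c$ on $\rad\beta$. Hence $q=q_c\,\beta(\cdot,r)$ for some $r\in T$, unique modulo $\rad\beta$. By \eqref{eQuad}, replacing $c$ by $cX_r$ changes $q_c$ to $q_c\,\beta(\cdot,r)$ and $\delta_c$ to $\delta_cq_c(r)$. Now \eqref{eC} says that $q_c=q$ and $\delta_c=\delta$.

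In the special linear case exactly two lines $\FF c$ have $q_c=q$. Their signs $\delta_c$ are opposite because $q(h)=-1$, so exactly one of them satisfies \eqref{eC}. If $\cA=\cR$, exactly one line has $q_c=q$. For this line $(cd)^*=\delta_c\,cd^\dagger$, where $\dagger$ is transposition on $\cD=M_\ell(\FF)$, so the symmetric elements of $\cP$ form a space of dimension $\ell(\ell+\delta_c)/2$. On the other hand, $\cP=\ve^*U\ot\ve^*U$, with $*$ acting as $\delta$ times the flip, so this dimension is $\ell(\ell+\delta)/2$. Thus $\delta_c=\delta$.
\end{proof}

\begin{proposition}\label{pInv}
Up to isomorphism, the algebras $(\cA,*)$ equipped with a grading that makes $\cA$ graded simple are precisely the models of Definition \ref{dForm}. The orthogonal and symplectic cases correspond to $\cD$ of the first kind with $\delta=1$ and $\delta=-1$, respectively, and the special linear case to $\cD$ of the second kind. Two models are isomorphic if and only if they have the same $\cD$, the same $\delta$ and equivalent data.
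\end{proposition}

\begin{proof}
Given $(\cA,*)$, choose $\ve$ by Lemma \ref{lExist} and $c,c'$ by Lemma \ref{lC}. On $V=\cA\ve$ define $B(u,v)=c'u^*v$ or, equivalently,
\begin{equation}\label{eForm}
u^*v=c\,B(u,v).
\end{equation}
This form is homogeneous and $\cD$-linear in $v$, and \eqref{eC} gives $B(v,u)=\delta B(u,v)^\dagger$. We have $V^\flat=c'\ve^*\cA=\ve\cA$ and $B(au,v)=B(u,a^*v)$. By Lemma \ref{lExist}, $B$ is nondegenerate and $(\cA,*)\cong\frF(V,B)$.

Conversely, let $\cS=\frF(V,B)$ be a model and put $W=V^\flat$. If $\cD$ is of the first kind, identify the spaces $U$ and $\Pi$ in \eqref{eMorita} by $u\ot m\mapsto m^\dagger\ot u^\flat$. The pairing becomes the $\delta$-symmetric form $\Phi(u\ot m,v\ot n)=m^\dagger B(u,v)n$, and \eqref{eMorita} preserves the involutions, both being $\delta$ times the flip. If $\cD$ is of the second kind, the central element $X_h$ acts on $\cS$ by $v\ot w\mapsto vX_h\ot w$, and $(X_ha)^*=-X_ha^*$. So $\cS$ is the direct sum of the ideals $(1\pm X_h)\cS$, which are interchanged by $*$ and are not graded. Using bars for reduction modulo $1-X_h$, we have
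\begin{equation}\label{eQuot}
(1+X_h)\cS\cong\ov\cS=\frF(\ov V,\ov W),
\end{equation}
where $\ov V=\tV\ot\ov\cD$ and $\ov W=\ov\cD\ot\tW$ form a $G/\langle h\rangle$-graded pair over the matrix algebra $\ov\cD$. By \eqref{eMorita}, $(\cS,*)$ is of the form $\cR\oplus\cR^*$. It is graded simple, since its only nonzero proper ideals are not graded.

Suppose that two data for $(\cD,\delta)$ are equivalent. After a shift we may assume $g=e$ and use the same $\gamma$ for both. Choose one isomorphism as in Definition \ref{dForm} for each set $\{C,C^\vee\}$. By \eqref{eSym}, these combine into an isometry $\tV\to\tV'$. Its $\cD$-linear extension is a graded isometry $V\to V'$, so the models are isomorphic.

Finally, we recover the parameters of $\frF(V,B)$ from an arbitrary minimal idempotent $\ve$. By Lemma \ref{lUnique}, $\ve=v\ot w^\flat$ with $B(w,v)=1$, and the maps \eqref{eIdent} recover $\cD$ and a shift of $V$. For the first kind, the dimension count in Lemma \ref{lC} recovers $\delta$. The element $c=\delta\,w\ot w^\flat$ lies in $\cP$, and under \eqref{eIdent} we have $cd=\delta\,wd\ot w^\flat$. So $c$ satisfies \eqref{eC}, and
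\[
(x\ot w^\flat)^*(y\ot w^\flat)=\delta\,wB(x,y)\ot w^\flat=c\,B(x,y).
\]
By the uniqueness of $c$, formula \eqref{eForm} recovers $B$ up to a scalar. Hence isomorphic models have the same $\cD$ and $\delta$, and equivalent data.
\end{proof}

%-------------------------------------------------------------------------------

\section{Inner derivations and Lie isomorphisms}\label{sTransfer}

We keep the notation of Subsection \ref{ssAKL} and write $u\wedge f=u\ot f-\delta f\ot u$. For $u\in U$ and $f\in\Pi$, this element lies in $\cK$, and it lies in $\cL$ if $\Phi(f,u)=0$.

\begin{lemma}\label{lGen}
The associative algebra $\cA$ is generated by $\cL$.
\end{lemma}

\begin{proof}
Let $u\in U$ and $f\in\Pi$. As the dimension is infinite, there are $u'\in U$ and $f'\in\Pi$, each orthogonal to both $u$ and $f$, with $\Phi(f',u')=1$. If $\Phi(f,u)=0$, then $u\ot f=(u\wedge f')(u'\wedge f)\in\cL\cL$. In general, $u\ot f=(u\ot f')(u'\ot f)$ is a product of two elements of this kind. So the subalgebra generated by $\cL$ contains $\cR$, and it is stable under $*$.
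\end{proof}

Let $\cT=\bigoplus_{n\ge1}\cL^{\ot n}$ be the tensor algebra of $\cL$ without unit. The inclusion $\cL\subset\cA$ and the adjoint action extend to homomorphisms of associative algebras
\[
\pi\colon\cT\to\cA\qquad\text{and}\qquad\ad\colon\cT\to\End(\cK).
\]
By Lemma \ref{lGen}, $\pi$ is surjective. Its kernel can be described in terms of the Lie algebra $\cL$ alone.

\begin{lemma}\label{lKey}
For $p\in\cT$, we have $\pi(p)=0$ if and only if $\ad(p)\cL$ is finite-dimensional.
\end{lemma}

\begin{proof}
For $a\in\cA$ define $\theta(a)\in\End(\cK)$ by $\theta(a)z=az+za^*$. Then
\[
\theta(a)\theta(b)z-\theta(ab)z=azb^*+bza^*.
\]
By \eqref{eFin}, $\theta$ is a homomorphism modulo the ideal of finite rank operators in $\End(\cK)$. Since $\theta(x)=\ad x$ for $x\in\cL$, it follows that $\ad(p)-\theta(\pi(p))$ has finite rank for every $p\in\cT$. As $\dim\cK/\cL\le1$, it remains to show that $\theta(a)$ has infinite rank whenever $a\ne0$.

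Interchanging $U$ and $\Pi$ if necessary, we may assume that $au\ne0$ for some $u\in U$. For every $f$ in the infinite-dimensional space $\Pi\cap\ker a$, we have
\[
\theta(a)(u\wedge f)=au\wedge f+u\wedge af=au\wedge f,
\]
and this is nonzero unless $f\in\FF\,au$.
\end{proof}

\begin{theorem}\label{tTransfer}
Every grading on $\cL$ extends to a unique grading on $\cA$, and $*$ preserves this grading. If $\cL'\subset\cA'$ is another algebra from any of the three series, also graded, then every isomorphism of graded Lie algebras $\cL\to\cL'$ extends to an isomorphism of graded algebras with involution $\cA\to\cA'$.
\end{theorem}

\begin{proof}
The grading on $\cL$ induces one on $\cT$. Let $p=\sum_gp_g\in\ker\pi$. By Lemma \ref{lKey}, $\ad(p)\cL$ is contained in a finite-dimensional graded subspace $Y\subset\cL$. For $z\in\cL_k$, the element $\ad(p_g)z$ is the component of degree $gk$ of $\ad(p)z$, so it lies in $Y$. Thus $\ad(p_g)\cL\subset Y$, and $p_g\in\ker\pi$ by the same lemma. Hence $\ker\pi$ is a graded ideal, and $\cA=\cT/\ker\pi$ inherits a grading that extends the given one. The extension is unique because $\cL$ generates $\cA$. It is preserved by $*$ because $(x_1\cdots x_n)^*=(-1)^nx_n\cdots x_1$ for $x_i\in\cL$ and $G$ is abelian.

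An isomorphism $\cL\to\cL'$ induces an isomorphism $\cT\to\cT'$, which maps $\ker\pi$ onto $\ker\pi'$ by Lemma \ref{lKey}. The resulting isomorphism $\cA\to\cA'$ respects degrees and involutions, since it does so on generators.
\end{proof}

%-------------------------------------------------------------------------------

\section{Classification of gradings on finitary Lie algebras}\label{sLie}

\subsection{The special linear case}

By Theorem \ref{tTransfer}, a grading on $\cL=\fsl(U,\Pi)$ extends to $\cA=\cR\oplus\cR^*$. Either both $\cR$ and $\cR^*$ are graded ideals, or $\cA$ is graded simple. We say that the grading is of {\em Type I} or {\em Type II}, respectively. We now recall the model algebras of \cite{BBK}.

The algebra $\AI(G,T,\beta,\tV,\tW)$ is $[\cR,\cR]$, where $\cR=\frF(G,T,\beta,\tV,\tW)$.

For the second family, let $H\subset G$ be a finite elementary $2$-subgroup and let $e\ne h\in H$. Put $\ov G=G/\langle h\rangle$ and $\ov H=H/\langle h\rangle$, and let $\beta$ be a nondegenerate alternating bicharacter of $\ov H$. Note that $\chi^2$ is a character of $\ov G/\ov H=G/H$. Consider triples $(\tV,\tB_\chi,\bar g_0)$ defined like the data for the $\ov G$-graded algebra $\ov\cD=\cD(\ov H,\beta)$, with $\bar\tau$ in the role of $\tau$, except that \eqref{eSym} is replaced by
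\begin{equation}\label{eMu}
\tB_\chi(v,u)=\mu_C\tB_\chi(u,v),\qquad\mu_C=\mu_0\,\chi^{-2}(C)\,\beta(\bar\tau(C)),
\end{equation}
for $u\in\tV_C$, $v\in\tV_{C^\vee}$ and some constant $\mu_0\in\FF^\times$. We call them {\em twisted data}. The relation $\sim$ for twisted data is that of Definition \ref{dForm} over $\ov G$, with the additional requirement that $\mu'_{gC}=\mu_C$ whenever $\tV_C\ne0$.

For a twisted datum, formula \eqref{eB} defines a sesquilinear form $B_\chi$ on $\ov V=\tV\ot\ov\cD$. Let $\cR$ be the $\ov G$-graded algebra $\frF(\ov V,\ov W)$, where $\ov W=\{B_\chi(u,\cdot)\mid u\in\ov V\}$, and let $\varphi$ be its antiautomorphism given by $B_\chi(ru,v)=B_\chi(u,\varphi(r)v)$. Then $\AII(G,H,h,\beta,\tV,\tB_\chi,\bar g_0)$ is the Lie algebra $[\cR,\cR]$, with component of degree $g$ equal to
\begin{equation}\label{eII}
\{x\in\cR_{\bar g}\cap[\cR,\cR]\mid\varphi(x)=-\chi(g)x\}.
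\end{equation}
This construction is our model of the second kind in other coordinates. The next proof verifies this, and shows in passing that $\varphi$ exists and that \eqref{eII} is a grading.

\begin{lemma}\label{lDict}
For a datum $(\tV,\tB,g_0)$ for $\cD=\cD(H,h,\beta)$, put
\[
\tB_\chi(u,v)=\chi(\gamma(C))\,\tB(u,v)\qquad(u\in\tV_C,\ v\in\tV).
\]
Then $(\tV,\tB_\chi,\bar g_0)$ is a twisted datum with $\mu_0=\chi(g_0)^{-1}$, and all twisted data arise in this way. Two data are equivalent if and only if their twisted data are. If $\cK$ is the Lie algebra of skew elements of $\frF(V,B)$, then $[\cK,\cK]\cong\AII(G,H,h,\beta,\tV,\tB_\chi,\bar g_0)$ as graded algebras.
\end{lemma}

\begin{proof}
Substituting $q(t)=\chi(t)\beta(\bar t)$ and $\gamma(C^\vee)=\tau(C)g_0^{-1}\gamma(C)^{-1}$, we see that \eqref{eSym} is equivalent to \eqref{eMu} with $\mu_0=\chi(g_0)^{-1}$. For any twisted datum, $\mu_C\mu_{C^\vee}=1$ when $\tV_C\ne0$, which gives $\mu_0^2=\chi^{-2}(\bar g_0)$. So exactly one preimage $g_0$ of $\bar g_0$ satisfies $\chi(g_0)=\mu_0^{-1}$. We can then lift the coset representatives to $G$ so that $\tau(C)=e$ for $C\ne C^\vee$, and reverse the construction.

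The factors $\chi(\gamma(C))$ do not affect the isomorphism classes in Definition \ref{dForm}. If $\bar g_0'=\bar g_0\bar g^{-2}$, then $\mu'_{gC}=\mu_C$ means $\mu_0'=\mu_0\chi^2(g)$, that is, $\chi(g_0')=\chi(g_0g^{-2})$. As $\chi(h)=-1$, this holds if and only if $g_0'=g_0g^{-2}$. So the two equivalence relations agree.

Let $\cS=\frF(V,B)$ and reduce modulo $1-X_h$, as in \eqref{eQuot}. For homogeneous $u,v\in V$ we have
\[
B_\chi(\bar u,\bar v)=\chi(\deg u)\,\ov{B(u,v)}.
\]
Indeed, this holds on $\tV$ by definition, and replacing $(u,v)$ by $(uX_s,vX_t)$ multiplies both sides by $\beta(\bar s)X_{\bar s}$ on the left and by $X_{\bar t}$ on the right. Hence $\ov\cS=\cR$ and $\varphi(\bar a)=\chi(g)\,\ov{a^*}$ for $a\in\cS_g$. Since $\cS_{gh}=X_h\cS_g$, reduction maps $\cS_g$ bijectively onto $\cR_{\bar g}$, and therefore maps $\cK_g$ onto $\{r\in\cR_{\bar g}\mid\varphi(r)=-\chi(g)r\}$. Reduction is also the projection $\cR\oplus\cR^*\to\cR$, which restricts to a Lie isomorphism $\cK\to\cR$. Passing to derived algebras gives \eqref{eII}.
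\end{proof}

\begin{theorem}\label{tSL}
Let $\FF$ be algebraically closed of characteristic not $2$, and let $G$ be an abelian group. Up to isomorphism, the infinite-dimensional Lie algebras $\fsl(U,\Pi)$ equipped with a $G$-grading are precisely the algebras
\[
\AI(G,T,\beta,\tV,\tW)\quad\text{and}\quad\AII(G,H,h,\beta,\tV,\tB_\chi,\bar g_0).
\]
Members of different families are never isomorphic as graded algebras.
\begin{itemize}
\item Two members of the first family are isomorphic if and only if $T'=T$ and either $\beta'=\beta$ and $(\tV',\tW')\sim(\tV,\tW)$, or $\beta'=\beta^{-1}$ and $(\tV',\tW')\sim(\tW,\tV)$.
\item Two members of the second family are isomorphic if and only if $H'=H$, $h'=h$, $\beta'=\beta$ and $(\tV',\tB'_\chi,\bar g_0')\sim(\tV,\tB_\chi,\bar g_0)$.
\end{itemize}
\end{theorem}

\begin{proof}
Gradings and isomorphisms of $(\cA,*)$ restrict to $\cL=[\cK,\cK]$. So, by Theorem \ref{tTransfer}, classifying the graded algebras $\cL$ is the same as classifying the graded algebras with involution $(\cA,*)$. In particular, the type is an invariant.

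Gradings of Type I correspond to gradings on $\cR$, via $\cA_g=\cR_g\oplus(\cR_g)^*$. By Proposition \ref{pPlain}, they give exactly the first family. An isomorphism $(\cA,*)\to(\cA',*)$ amounts to an isomorphism of $\cR$ or of $\cR^*\cong\cR^{\op}$ onto $\cR'$. The opposite of $\frF(V,W)$ is $\frF(W,V)$, formed over $\cD^{\op}$, whose bicharacter is $\beta^{-1}$. Proposition \ref{pPlain} now gives the first criterion.

By Proposition \ref{pInv}, gradings of Type II are classified by an algebra $\cD(H,h,\beta)$ and an equivalence class of data for it. By Lemma \ref{lDict}, this gives exactly the second family and the second criterion.
\end{proof}

\subsection{The orthogonal and symplectic cases}

Let $\cD=\cD(T,\beta)$ be standard of the first kind, and let $(\tV,\tB,g_0)$ be a datum for $(\cD,\delta)$. The graded Lie algebra of skew elements in its model is denoted by $\frB(G,T,\beta,\tV,\tB,g_0)$ if $\delta=1$ and by $\frC(G,T,\beta,\tV,\tB,g_0)$ if $\delta=-1$.

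\begin{theorem}\label{tSOSP}
Let $\FF$ be algebraically closed of characteristic not $2$, and let $G$ be an abelian group. Up to isomorphism, the infinite-dimensional Lie algebras $\fso(U,\Phi)$ and $\fsp(U,\Phi)$ equipped with a $G$-grading are precisely the algebras $\frB(G,T,\beta,\tV,\tB,g_0)$ and $\frC(G,T,\beta,\tV,\tB,g_0)$, respectively. Two of these graded algebras are isomorphic if and only if they belong to the same family, $T'=T$, $\beta'=\beta$ and $(\tV',\tB',g_0')\sim(\tV,\tB,g_0)$.
\end{theorem}

\begin{proof}
Theorem \ref{tTransfer} again reduces the problem to $(\cA,*)$. Here $\cA=\cR$ is simple, so Proposition \ref{pInv} applies to every grading and gives the result.
\end{proof}

\begin{remark}
For $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ and $\mathfrak{sp}(\infty)$, all the spaces above have at most countable dimension. A dual pair of such spaces, or such an inner product space of prescribed symmetry, is determined by its dimension. The spaces and forms in both theorems can then be replaced by the function $C\mapsto\dim\tV_C$, together with $\mu_0$ for Type II. This gives the combinatorial statements in \cite[Section 5]{BBK}.
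\end{remark}

%-------------------------------------------------------------------------------

\end{document}
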